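\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,latexsym,amsmath}

\title[\bf Ratios of critical $L$-values]{A short proof of the Harder--Raghuram theorem on ratios of critical values of Rankin--Selberg $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11F75; 11F67, 11F70, 22E55}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\D{\mathbb{D}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fu{\mathfrak{u}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
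\def\Hom{{\rm Hom}}
\def\Aut{{\rm Aut}}
\def\Eis{{\rm Eis}}
\def\sgn{{\rm sgn}}
\def\diag{{\rm diag}}
\def\aInd{{}^{\rm a}{\rm Ind}}
\def\dd{{\rm d}}
\def\eps{\varepsilon}
\def\bv{{\bf v}}
\def\bw{{\bf w}}

\begin{document}

\maketitle
\tableofcontents

\section{\bf Introduction}

The purpose of this article is to give a short proof of the theorem of Harder and Raghuram \cite{HR}, \cite{HRbook} on ratios of successive critical values of Rankin--Selberg $L$-functions for $\GL_n\times\GL_{n'}$ over a totally real field, with $nn'$ even. We keep their starting point, which goes back to Harder \cite{Ha87}: such a ratio occurs in the constant term of an Eisenstein series on $\GL_N$, where $N=n+n'$. We replace the two long parts of their argument, namely the analysis of boundary cohomology and the computation at infinity.

\medskip

Let $\sigma$ and $\sigma'$ be cohomological cuspidal representations of $\GL_n$ and $\GL_{n'}$, with $n$ even, whose weights admit a balanced Kostant representative; see \S\,\ref{sec:comb}. Let $\Omega$ be the relative period of $\sigma$ for the signature of $\sigma'$ if $n'$ is odd, and let $\Omega=1$ if $n'$ is even. The theorem says that, for the completed $L$-function,
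$$
\frac{1}{\Omega}\cdot\frac{L(-N/2,\ \sigma\times\sigma'^\vee)}{L(1-N/2,\ \sigma\times\sigma'^\vee)}
$$
lies in the field of definition of the data and is Galois equivariant. Two comments on the statement are in order. The denominator can be a central value; we show that its vanishing is also Galois invariant. And \cite{HR} speaks of strongly inner Hecke modules, whose $L$-functions and periods are there defined through the cuspidal representations of which they are the finite parts; we start directly from these representations.

\medskip

The global problem is to show that the standard intertwining operator is rational on cohomology. In \cite{HR} this is done by splitting off a Hecke summand from the cohomology of the whole Borel--Serre boundary. That requires the boundary spectral sequence, the residual spectrum of $\GL_N$ and its cohomology, and the Jacquet--Shalika classification. Another route to the rationality of Eisenstein classes goes through Franke's theorem and the decomposition of Franke--Schwermer \cite{FS}; see \cite{GL} and \cite{JLS}. We use none of these results. We truncate one Eisenstein form and apply Stokes' theorem; see Prop.\,\ref{prop:stokes}. Only two parabolic subgroups appear, because all other constant terms of that form vanish. The argument is a Maass--Selberg relation, and it is the de~Rham counterpart of the isotropy argument in \cite{HR}. Pseudo-Eisenstein forms were used in cohomology by Rohlfs and Speh \cite{RS}.

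\medskip

The local problem is to compute the archimedean intertwining operator on cohomology. In \cite{HR} this is quoted from Harder's work on Harish-Chandra modules over $\Z$ \cite{Ha14}; a further treatment, by Weselmann, is a chapter of \cite{HRbook}. Related computations, by factoring the operator on a lowest $K$-type, are in \cite{Ra22}, \cite{BR} and \cite{RZ}. We too factor the operator. The simplification is that a cochain of bottom degree is determined by its value on one explicit vector, the extreme vector familiar from Vogan--Zuckerman \cite{VZ}, and that this same vector detects the Kostant cocycles for a parabolic subgroup and for its opposite. What remains are two elementary integrals. We need no rational structure on Harish-Chandra modules and no irreducibility criterion, and we obtain the constant exactly; see Prop.\,\ref{prop:infinity}. The power of $i$ in the relative period turns out to be the determinant of a Cayley transform.

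\medskip

The results that we quote are stated in \S\,\ref{sec:clozel} and \S\,\ref{sec:quoted}. They are standard facts about cuspidal cohomology, Rankin--Selberg $L$-functions and Eisenstein series, and all of them predate \cite{HR}. From \cite{HR} we take only definitions. The steps of the proof are:
\begin{itemize}
\item The intertwining operator at infinity. See Prop.\,\ref{prop:infinity}.
\item The rationality of the constant term. See Thm.\,\ref{thm:eis}.
\item The theorem on $L$-values. See Thm.\,\ref{thm:main}.
\end{itemize}

\section{\bf Cuspidal cohomology of $\GL_n$}

\subsection{Spaces and complexes}

Let $F$ be a totally real field of degree $r$ and discriminant $\Delta_F$. Its real places $v$ are identified with the embeddings $F\to\C$. Let $\A=\R\times\A_f$ be the ad\`eles of $\Q$, let $G_n={\rm Res}_{F/\Q}\GL_n$, and write $|\det|$ for the id\`elic norm of the determinant. Inside $G_n(\R)$ put
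$$
K_n=\prod_v{\rm O}(n),\qquad K_n^+=\R_{>0}\cdot\prod_v\SO(n),
$$
with $\R_{>0}$ embedded diagonally in the center. Let $\fg_n$ and $\fk_n$ be the complexified Lie algebras of $G_n(\R)$ and $K_n^+$. A {\it signature} $\eps$ is a character of $\pi_0(K_n)=\{\pm1\}^r$. We write $-\eps$ for its product with $\sgn(g)=\prod_v\sgn\det g_v$. Put
$$
\cS_n=G_n(\Q)\backslash G_n(\A)/K_n^+K_f .
$$
The level $K_f\subset\GL_n(\widehat{\mathcal O}_F)$ is neat and as small as needed, and cohomology groups are direct limits over $K_f$.

For a $(\fg_n,K_n)$-module $\Pi$ and an algebraic representation $V$ of $G_n(\C)$, the relative Lie algebra complex is
$$
C^q(\Pi,V)=\Hom_{K_n^+}\bigl(\Lambda^q(\fg_n/\fk_n)\otimes V^*,\ \Pi\bigr).
$$
Its $\eps$-eigenspace under $\pi_0(K_n)$ is denoted $C^q(\Pi,V)(\eps)$. If $\Pi$ consists of functions on $G_n(\Q)\backslash G_n(\A)$, we identify a cochain $\omega$ with the differential form $g\mapsto g_\infty\omega(g)$ on $\cS_n$ with values in the local system $V$.

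For $\tau\in\Aut(\C)$ let ${}^\tau V=V\otimes_{\C,\tau}\C$. Its highest weight is obtained from that of $V$ by the permutation $v\mapsto\tau\circ v$ of the places. The $\tau$-linear map $V\to{}^\tau V$ commutes with $G_n(\Q)$. It induces a $\tau$-linear map on singular cohomology, again written $\tau$, which commutes with pull-backs and cup products.

\subsection{Cohomological cuspidal representations}
\label{sec:clozel}

Let $\sigma$ be a cuspidal automorphic representation of $G_n(\A)$ with nonzero cohomology for the irreducible representation $\cM_\mu$ of highest weight $\mu=(\mu^v)$. For $\ell\geq1$ let $D_\ell$ be the discrete series representation of $\GL_2(\R)/\R_{>0}$ whose $\SO(2)$-weights are $\pm(\ell+1),\pm(\ell+3),\dots$. Let $\rho_n$ be half the sum of the standard positive roots, put $b_n=r\lfloor n^2/4\rfloor$, and set
$$
\cH(\sigma,\eps)=C^{b_n}(\sigma,\cM_\mu)(\eps).
$$
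The following facts are in Clozel \cite[\S\,3.5 and Lem.\,4.9]{Cl}.

\begin{enumerate}
\item[(C1)] We have $\mu^v+\rho_n=(d+\ell^v_a/2)_{1\leq a\leq n}$, where $d\in\frac12\Z$ is independent of $v$, and $\ell^v_1>\dots>\ell^v_n$ are integers with $\ell^v_{n+1-a}=-\ell^v_a$. The representation $\sigma|\det|^d$ is unitary. Its component at $v$ is unitarily induced from the $D_{\ell_a^v}$, $a\leq n/2$, and, if $n$ is odd, a character of order at most $2$.

\item[(C2)] The space $\cH(\sigma,\eps)$ consists of closed forms and injects into $H^{b_n}(\cS_n,\cM_\mu)$. If $n$ is even, it is isomorphic to $\sigma_f$ for every $\eps$. If $n$ is odd, this holds for one signature $\eps(\sigma)$, and the space is zero for the others.

\item[(C3)] For $\tau\in\Aut(\C)$ there is a cuspidal representation ${}^\tau\sigma$, cohomological for ${}^\tau\cM_\mu$, with $\tau\cH(\sigma,\eps)=\cH({}^\tau\sigma,\eps)$ for all $\eps$. These spaces are defined over a number field.
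\end{enumerate}

For $m\in\Z$, multiplication of cochains by $|\det|^m$ is a bijection
\begin{equation}
\label{eqn:tate}
\cH(\sigma,\eps)\longrightarrow\cH(\sigma|\det|^m,(-1)^m\eps).
\end{equation}
On forms it is multiplication by the locally constant $\Q$-valued function $\sgn(g_\infty)^m|\det g_f|^m$. Hence it commutes with $\tau$.

\subsection{The representation at infinity}
\label{sec:model}

We often drop $v$ from the notation, so that an index $a$ also carries a place. Put $\bar a=n+1-a$, and call the sets $\{a,\bar a\}$ {\it blocks}. Let $M_0\subset G_n(\R)$ be the product of the general linear groups of the blocks, and $T_c\subset M_0$ the product of their groups $\SO(2)$. Let $e_a$ be the standard basis vectors. For $a<\bar a$ let $t_a$ be the character by which $T_c$ acts on $e_a-ie_{\bar a}$. We write a character $\prod t_a^{k_a}$ of $T_c$ as a {\it weight} $(k_a)$.

By (C1), $\sigma_\infty|\det|^d$ is induced from a unitary representation $\D_\sigma$ of $M_0$. The weights of $\D_\sigma$ have multiplicity one and satisfy
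$$
|k_a|\ \geq\ \kappa_a:=\ell_a+1\qquad(a<\bar a).
$$
Fix a nonzero linear form $p_\sigma$ on $\D_\sigma$ that vanishes on all weight spaces except that of $\kappa=(\kappa_a)$.

Suppose $n$ is even. Let ${\sf s}$ act on the weight space $(k_a)$ of $\D_\sigma$ by $\prod_a\sgn(k_a)$. Then ${\sf s}\,\D_\sigma(m)=\sgn(m)\D_\sigma(m)\,{\sf s}$ for $m\in M_0$. So $(\Theta f)(g)=\sgn(g)\,{\sf s}f(g)$ defines an involution of $\sigma_\infty$, and
\begin{equation}
\label{eqn:theta}
\Theta\,\sigma_\infty(g)=\sgn(g)\,\sigma_\infty(g)\,\Theta,\qquad p_\sigma\bigl((\Theta f)(1)\bigr)=p_\sigma\bigl(f(1)\bigr).
\end{equation}
In particular, $\Theta$ maps $\cH(\sigma,\eps)$ isomorphically onto $\cH(\sigma,-\eps)$.

\subsection{The relative periods}
\label{sec:periods}

Let $n$ be even and fix $\eps$. Choose a $G_n(\A_f)$-isomorphism $T_{\rm arith}:\cH(\sigma,\eps)\to\cH(\sigma,-\eps)$ defined over a number field. For ${}^\tau\sigma$ use $\tau\,T_{\rm arith}\,\tau^{-1}$.

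\begin{defn}
\label{defn:period}
The relative period $\Omega^\eps(\sigma)\in\C^\times$ is given by
$$
T_{\rm arith}=\Omega^\eps(\sigma)\cdot i^{rn/2}\,\Theta .
$$
\end{defn}

This is the period of \cite[\S\,5.2]{HR}. Indeed, $\Theta=\otimes_v\Theta_v$, and the eigenspaces of $\Theta_v$ are the two summands $\sigma_v^\pm$ of $\sigma_v$ under $\GL_n(\R)^0$. If $w^{++}$ generates the bottom cohomology of $\otimes_v\sigma_v^+$, then $\Theta$ sends $w^\eps=\sum_{k\in\pi_0(K_n)}\eps(k)\,kw^{++}$ to $w^{-\eps}$. Thus $i^{rn/2}\Theta$ is the map called $T_{\rm trans}$ there. The labels $\pm$ depend only on the local weight $\mu^v$, so another labelling changes all the $\Omega^\eps({}^\tau\sigma)$ by one common sign.

\section{\bf Analytic tools}

\subsection{Notation and the standing hypothesis}
\label{sec:notation}

Let $\sigma$ and $\sigma'$ be cohomological cuspidal representations of $G_n(\A)$ and $G_{n'}(\A)$, with data $(\mu,d,\ell)$ and $(\mu',d',\ell')$. We assume that $nn'$ is even, but until \S\,\ref{sec:main} either rank may be the even one. Put $N=n+n'$, and write $G,K,K^+,\fg,\fk$ for $G_N,K_N$, etc.

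Let $P=MU$ be the upper parabolic subgroup with Levi subgroup $M=G_n\times G_{n'}$, and let $\bar P=M\bar U$ be its opposite. The determinant of $M$ on $\fu={\rm Lie}(U)_\C$ is
$$
\chi(m,m')=N_{F/\Q}\bigl(\det(m)^{n'}\det(m')^{-n}\bigr).
$$
Put $\Sigma=\sigma\otimes\sigma'$ and $W=\cM_\mu\otimes\cM_{\mu'}$. With $\aInd$ denoting unnormalized induction, let
$$
I=\aInd_{P(\A)}^{G(\A)}(\Sigma),\qquad
\bar I=\aInd_{\bar P(\A)}^{G(\A)}(\Sigma|\chi|^{-1}),\qquad
\bar I^\vee=\aInd_{\bar P(\A)}^{G(\A)}(\Sigma^\vee).
$$
We take $K$-finite vectors. The third representation is the contragredient of the second, since $|\chi|^{-1}$ is the modulus character of $\bar P$. By evaluating cusp forms at $1$ we also regard all three as spaces of functions on $G(\A)$.

Let $L(s)=\prod_vL_v(s)$ be the completed $L$-function $L(s,\sigma\times\sigma'^\vee)$. In the unitary normalization the point $-N/2$ becomes
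$$
s_0=-\tfrac N2-d+d'\ \in\ \tfrac12\Z .
$$
At each real place let $x=(x_1,\dots,x_N)=(\ell_1,\dots,\ell_n,\ell'_1,\dots,\ell'_{n'})$. A root $\alpha$ of $G$ is a pair $(a,b)$ of distinct indices at one place. Let $E_\alpha\in\fg$ be its elementary matrix, and put $x(\alpha)=x_a-x_b$. Our standing hypothesis is
\begin{equation}
\label{eqn:B}
|x(\alpha)|>2|s_0|\qquad\text{for every root $\alpha$ of $\fu$.}
\end{equation}
It is equivalent to the hypothesis of \cite{HR}; see Lem.\,\ref{lem:comb}. Both $s_0$ and (\ref{eqn:B}) are unchanged under $\Aut(\C)$. By (\ref{eqn:B}) the entries of $x$ at each place are distinct. In particular, $\sigma'$ is not a twist of $\sigma$ by a power of $|\det|$.

From now on a root is called {\it positive} if $x(\alpha)>0$. On $M$ this is the standard notion. By (C1), with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$,
\begin{equation}
\label{eqn:gamma}
L_\infty(z-\tfrac N2)=\prod_{\alpha\text{ in }\fu,\ \alpha>0}\Gamma_\C\bigl(z+s_0+\tfrac12x(\alpha)\bigr).
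\end{equation}

\subsection{Quoted results}
\label{sec:quoted}

\subsubsection{\bf Rankin--Selberg $L$-functions}
\label{sec:RS}
Since $\sigma'$ is not a twist of $\sigma$, the function $L(s)$ is entire. It has no zero with $\Re(s)-d+d'\geq1$, and
$$
L(s)=\epsilon_0\,C^{-s}L(1-s,\sigma^\vee\times\sigma').
$$
Here $\epsilon_0\neq0$, and the positive integer $C$ is $|\Delta_F|^{nn'}$ times the norm of the conductor of the pair. See \cite[Appendice]{MW89} and \cite[Ch.\,10]{Sh}.

At a finite place, the local Langlands correspondence for $\GL_n$ commutes with $\Aut(\C)$ after the twist by $|\det|^{(1-n)/2}$ \cite[\S\,7]{He}. Hence $C$ is unchanged under $\Aut(\C)$. Since $N/2\equiv(n-n')/2\pmod\Z$, it also follows that $L_v(z-N/2)^{-1}$, as a polynomial in $q_v^{-z}$, is carried by $\tau$ to the same polynomial for $({}^\tau\sigma,{}^\tau\sigma')$. Here $q_v$ is the order of the residue field.

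\subsubsection{\bf Local intertwining operators}
\label{sec:Tloc}
Using the Iwasawa decomposition for $P$, put $h(u\,(m,m')\,k)=|\det m|$. For a place $v$ of $F$ and $f\in I_v$ let
$$
\bigl(T_{{\rm loc},v}(z)f\bigr)(g)=\frac{L_v(z+1-N/2)}{L_v(z-N/2)}\int_{\bar U_v}(fh^z)(\bar ug)\,\dd\bar u .
$$
On each matrix entry the measure is Lebesgue measure, or gives $\mathcal O_v$ volume one. The integral converges for $\Re(z)\gg0$ and continues meromorphically. It is rational in $q_v^{-z}$ for finite $v$. For almost all $v$ the operator preserves the normalized spherical vector \cite{Sh}. If $s_0\geq0$, it is holomorphic and nonzero at $z=0$ \cite[Prop.\,I.10]{MW89}, because the local components of $\sigma|\det|^d$ and $\sigma'|\det|^{d'}$ are unitary and generic. In that case we write $T_{{\rm loc},\infty}:I_\infty\to\bar I_\infty$ and $T_{{\rm loc},f}:I_f\to\bar I_f$ for the tensor products of the values at $z=0$.

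\subsubsection{\bf Eisenstein series}
\label{sec:eis-series}
We use Langlands's theory for cuspidal data \cite[II.1.7, IV.1]{MW95}. The Eisenstein series $\sum_{\gamma\in P(\Q)\backslash G(\Q)}(fh^z)(\gamma g)$, for $f\in I$, is holomorphic wherever the global intertwining operator is. Suppose $s_0\geq0$. By \S\,\ref{sec:RS} and \S\,\ref{sec:Tloc}, that operator is holomorphic at $z=0$, with value
\begin{equation}
\label{eqn:Tst}
T_{\rm st}=|\Delta_F|^{-nn'/2}\,\cR\cdot T_{{\rm loc},\infty}\otimes T_{{\rm loc},f},
\qquad
\cR=\cR(\sigma,\sigma')=\frac{L(-N/2)}{L(1-N/2)}.
\end{equation}
The rational factor in front gives $\bar U(\Q)\backslash\bar U(\A)$ volume one. So we have an equivariant map $\Eis$ from $I$ to automorphic forms. If $n\neq n'$, its constant terms are
$$
\Eis(f)_P=f,\qquad\Eis(f)_{\bar P}=T_{\rm st}f .
$$
If $n=n'$, and $w_0\in G(\Q)$ is the permutation matrix exchanging the factors of $M$, then $\Eis(f)_{\bar P}(g)=T_{\rm st}f(g)+f(w_0g)$. The constant terms along proper parabolic subgroups not conjugate to $P$ or $\bar P$ vanish.

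The automorphism $g\mapsto{}^tg^{-1}$ carries $I$ to $\bar I^\vee$. So the same statements hold for $\bar I^\vee$, with $P$ and $\bar P$ exchanged.

\subsubsection{\bf Growth conditions}
\label{sec:growth}
Growth conditions on a form refer to its coefficient functions. We use three facts.
\begin{enumerate}
\item On the locally symmetric space of a reductive group, with algebraic coefficients, cohomology is computed by the forms of uniform moderate growth \cite[Thm.\,3.2]{Bo}.
\item Arthur's truncation of an automorphic form is rapidly decreasing \cite[Lem.\,1.4]{Ar80}.
\item On a complete oriented Riemannian manifold, $\int\dd\omega=0$ if $\omega$ and $\dd\omega$ are integrable \cite{Ga}.
\end{enumerate}

\subsubsection{\bf Constant terms in cohomology}
\label{sec:YR}
For $R=P$ or $\bar P$, the space
$$
Y_R=R(\Q)\backslash G(\A)/K^+K_f
$$
is a covering of $\cS_N$. A closed form $\omega$ on $Y_R$ is cohomologous to its constant term $\omega_R$ \cite[\S\,1]{Sc}.

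\section{\bf The intertwining operator at infinity}

\subsection{Two Kostant cocycles}
\label{sec:kostant}

The involutions $a\mapsto\bar a$ for $G_n$ and $G_{n'}$ together give an involution of $\{1,\dots,N\}$ with $x_{\bar a}=-x_a$. For $\alpha=(a,b)$ put $\alpha^\dagger=(\bar b,\bar a)$. This preserves $x(\alpha)$ and exchanges the roots of $\fu$ with those of $\bar\fu$. So if $\alpha_1,\dots,\alpha_l$ are the negative roots of $\fu$, in any order, then $\alpha_1^\dagger,\dots,\alpha_l^\dagger$ are the negative roots of $\bar\fu$, and $-\alpha_1^\dagger,\dots,-\alpha_l^\dagger$ are the positive roots of $\fu$. Hence $l=rnn'/2$ and $b_n+b_{n'}+l=b_N$.

Let $\nu=(\mu,\mu')+\rho_N$. By (C1), for $\alpha=(a,b)$,
\begin{equation}
\label{eqn:nu}
\nu_a-\nu_b=\begin{cases}x(\alpha)/2&\text{if $\alpha$ is a root of $M$,}\\ x(\alpha)/2-s_0&\text{if $\alpha$ is a root of $\fu$.}\end{cases}
\end{equation}
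By (\ref{eqn:B}), $\nu$ is strictly dominant for our positive roots. Half the sum of these is $\rho^+=\rho_N-\sum\alpha_j$. So
$$
\lambda=\nu-\rho^+=(\mu,\mu')+\textstyle\sum_j\alpha_j
$$
is dominant and integral. Let $V$ be the irreducible representation of $G(\C)$ of highest weight $\lambda$ for this positive system. Fix highest weight vectors $\bv\in V$ and $\bw\in W$. Let $\bv^*\in V^*$ and $\bw^*\in W^*$ be the lowest weight vectors dual to them.

The next lemma is the easy part of Kostant's theorem \cite{Ko}, and the only part we need.

\begin{lemma}
\label{lem:kostant}
There are $M$-equivariant injections $\psi:W\to\Lambda^l\fu^*\otimes V$ and $\bar\psi:W\otimes\chi\to\Lambda^l\bar\fu^*\otimes V$, with values in the Lie algebra cocycles, such that
$$
\psi(\bw)=E^*_{\alpha_1}\wedge\dots\wedge E^*_{\alpha_l}\otimes\bv,\qquad
\bar\psi(\bw)=E^*_{\alpha_1^\dagger}\wedge\dots\wedge E^*_{\alpha_l^\dagger}\otimes\bv .
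$$
\end{lemma}

\begin{proof}
The first vector spans the eigenspace for the largest eigenvalue of $\diag(x)\in\fm$ on all of $\Lambda^\bullet\fu^*\otimes V$. So it is killed by the differential, which commutes with $\fm$, and by the positive root vectors of $\fm$. Its weight is $\lambda-\sum\alpha_j=(\mu,\mu')$. The same argument applies to the second vector, whose weight is $\lambda-\sum\alpha_j^\dagger=(\mu,\mu')+\chi$.
\end{proof}

An automorphism $\tau$ acts on $\fg={\rm Lie}(G)\otimes_\Q\C$ and moves $E_\alpha$ from the place $v$ to the place $\tau\circ v$. It moves $x$ in the same way. Hence $(\tau\psi\tau^{-1},\tau\bar\psi\tau^{-1})$ is again a pair as in Lem.\,\ref{lem:kostant}, for $({}^\tau\sigma,{}^\tau\sigma')$ and the transported ordering of the roots. We always use this pair for the conjugate representations.

\subsection{Cochains of the induced representations}
\label{sec:cochains}

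Fix a signature $\eps$ for which $\cH(\sigma,\eps)$ and $\cH(\sigma',\eps)$ are nonzero. Put
$$
\cH=\cH(\sigma,\eps)\otimes\cH(\sigma',\eps),\qquad
\bar\cH=\cH(\sigma,(-1)^{n'}\eps)\otimes\cH(\sigma',(-1)^n\eps).
$$
Then $\cH=\cH_\infty\otimes\Sigma_f$ and $\bar\cH=\bar\cH_\infty\otimes\Sigma_f$, where $\cH_\infty$ and $\bar\cH_\infty$ are lines. We have the isomorphism
$$
\Theta_M=\Theta^{n'}\otimes\Theta^n:\ \cH_\infty\longrightarrow\bar\cH_\infty .
$$
An even power means the identity, so $\Theta$ is only applied to a factor of even rank.

Let $K_M=K^+\cap M(\R)$, with complexified Lie algebra $\fk_M$. Then $G(\R)/K^+=P(\R)/K_M$ and $\fg/\fk=\fm/\fk_M\oplus\fu$. By Frobenius reciprocity, evaluation at $1$ identifies $C^\bullet(I_\infty,V)$ with the $(\fp,K_M)$-complex of $\Sigma_\infty\otimes V$. The same holds for $\bar P$.

A cochain $\beta\in\cH_\infty$ is $K_M$-invariant, because its two signatures agree. Let $j(\beta)$ be the cochain whose value at $1$ is $\beta\wedge\psi$. An element $\bar\beta\in\bar\cH_\infty$ is also a cochain for $\Sigma_\infty|\chi|^{-1}$ and $W\otimes\chi$, and as such both of its signatures are $\eps$. Let $\bar\jmath(\bar\beta)$ be the cochain whose value at $1$ is $\bar\beta\wedge\bar\psi$. We obtain injections
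$$
j:\cH_\infty\to C^{b_N}(I_\infty,V)(\eps),\qquad
\bar\jmath:\bar\cH_\infty\to C^{b_N}(\bar I_\infty,V)(\eps).
$$
Their values are closed, being products of cocycles.

\subsection{The extreme vector}

From now on $M_0$, $T_c$ and $\kappa$ refer to the blocks of both factors of $M$, so that $\kappa_a=x_a+1$ for $a<\bar a$. Put $\D=\D_\sigma\otimes\D_{\sigma'}$ and $p=p_\sigma\otimes p_{\sigma'}$. By induction in stages, $I_\infty$ and $\bar I_\infty$ are induced from twists of $\D$ by positive characters of $M_0$. We regard their elements as $\D$-valued functions on $G(\R)$.

Define the Cayley transform $c\in M(\C)$ at every place by
$$
ce_a=\frac{e_a+ie_{\bar a}}{\sqrt2},\quad ce_{\bar a}=\frac{e_a-ie_{\bar a}}{\sqrt2}\quad(a<\bar a),\qquad ce_a=e_a\quad(a=\bar a).
$$
It has determinant $-i$ on each block of size two. Therefore
\begin{equation}
\label{eqn:chi-c}
\chi(c)=\begin{cases}1&\text{if $n$ and $n'$ are even,}\\ (-i)^{rn/2}&\text{if $n'$ is odd,}\\ i^{rn'/2}&\text{if $n$ is odd.}\end{cases}
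\end{equation}
Put $X_\alpha=cE_\alpha c^{-1}$. Since ${}^tc\,c$ is the permutation matrix of $a\mapsto\bar a$, the transpose of $X_\alpha$ is $X_{\alpha^\dagger}$. Hence
\begin{equation}
\label{eqn:mod-k}
X_\alpha\equiv X_{\alpha^\dagger}\pmod{\fk}.
\end{equation}
The $X_\alpha$, with $\alpha$ taken modulo $\dagger$, form a basis of a complement to the $T_c$-invariants in $\fg/\fk$.

Let $X_M$ be the wedge product of the $X_\alpha$ over the negative roots of $M$ modulo $\dagger$. There are $b_n+b_{n'}$ of them. Define
$$
\zeta=\bigl(X_M\wedge X_{\alpha_1}\wedge\dots\wedge X_{\alpha_l}\bigr)\otimes c\bv^*\ \in\ \Lambda^{b_N}(\fg/\fk)\otimes V^* .
$$
The element $Z=-c\,\diag(x)\,c^{-1}$ of ${\rm Lie}(T_c)_\C$ acts on $X_\alpha$ by $-x(\alpha)$, and on a vector of weight $(k_a)$ by $\sum_{a<\bar a}k_ax_a$. So $\zeta$ spans the eigenspace for the largest eigenvalue of $Z$ on $\Lambda^{b_N}(\fg/\fk)\otimes V^*$.

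The weight of $\zeta$ is $\kappa$. To see this, note that $c$ carries a vector of weight $y$ for the diagonal torus to one of weight $k_a=y_{\bar a}-y_a$ for $T_c$. The roots $\alpha$ and $\alpha^\dagger$ give the same weight of $T_c$, and the negative roots fixed by $\dagger$ are the $(\bar a,a)$ with $a<\bar a$. So $\zeta$ has the weight given by $y=-\lambda-\rho^++\frac12\sum_{a<\bar a}(\bar a,a)$. By (\ref{eqn:nu}), this is $k_a=\nu_a-\nu_{\bar a}+1=\kappa_a$.

For a cochain $\omega$ of degree $b_N$ with values in $I_\infty$ or $\bar I_\infty$, put
$$
\Psi(\omega)=p\bigl(\omega(\zeta)(1)\bigr).
$$

\begin{lemma}
\label{lem:unique}
The linear form $\Psi$ is injective on $C^{b_N}(\bar I_\infty,V)(\eps)$. Consequently this space is the line $\bar\jmath(\bar\cH_\infty)$, and it consists of closed cochains.
\end{lemma}

\begin{proof}
A cochain $\omega$ is determined by the map $y\mapsto\omega(y)(1)\in\D$, which is equivariant for $K\cap M_0$ up to $\eps$. This map vanishes on a vector $y$ of weight $(k_a)$ unless $|k_a|\geq\kappa_a$ for all $a$. The group $K\cap M_0$ changes the signs of the $k_a$ independently, so it suffices to know the map when $k_a\geq\kappa_a$ for all $a$. But then $\sum k_ax_a\geq\sum\kappa_ax_a$, which forces $y\in\C\zeta$. Finally, $\omega(\zeta)(1)$ has weight $\kappa$, so it is determined by $p$.
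\end{proof}

\subsection{Two integrals}

Call a vector in a representation of $K$ {\it extreme} if it has weight $\kappa$ and is killed by the eigenspaces of ${\rm ad}(Z)$ in $\fk$ with positive eigenvalue. The vector $\zeta$ is extreme, and so is $\omega(\zeta)$ for every cochain $\omega$.

\begin{lemma}
\label{lem:integral}
Let $f\in I_\infty$ be extreme, let $\Re(z)\gg0$, and put $s=z+s_0$. Then
$$
\int_{\bar U(\R)}p\bigl((fh^z)(\bar u)\bigr)\,\dd\bar u\ =\ p\bigl(f(1)\bigr)\prod_{\alpha\text{ \rm in }\fu,\ \alpha>0}\frac{2\pi}{s+x(\alpha)/2}.
$$
\end{lemma}

\begin{proof}
Write $f$ for $fh^z$. It is an extreme vector in the normalized induction of $\D$, twisted by $|\det|^{z_1}$ on the blocks of $G_n$ and by $|\det|^{z_2}$ on those of $G_{n'}$, where $z_1-z_2=s$.

\smallskip
{\it Reduction to two blocks.} The group $\bar U(\R)$ is the product of the groups $\Hom(\R^B,\R^{B'})$, where $B$ and $B'$ are blocks of $G_n$ and $G_{n'}$ at the same place. Move the blocks of $G_n$ past those of $G_{n'}$, one pair at a time. By Fubini's theorem, this writes the integral over $\bar U(\R)$ as a composite of intertwining integrals over these smaller groups. Each is $K$-equivariant, so it preserves extreme vectors. To compute one of them at $g=1$, restrict to $\GL(B\cup B')$ and apply $p$ in the other tensor factors. The restricted function is again extreme. So we may assume that there is one place and that there are two blocks.

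Let $\bar u(y)$ have lower left entry $y\in\Hom(\R^B,\R^{B'})$, and put $\Phi(y)=p(f(\bar u(y)))$. This function is invariant under conjugation by $T_c$, so it suffices to compute it when $y$ is diagonal, with entries $\tan\theta_j$, $|\theta_j|<\pi/2$. The identity
$$
\begin{pmatrix}1&0\\ \tan\theta&1\end{pmatrix}=
\begin{pmatrix}\cos\theta&\sin\theta\\0&1/\cos\theta\end{pmatrix}
\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}
$$
gives $\bar u(y)=umk$, with $u$ unipotent, $m$ positive diagonal and $k$ a rotation. Normalize $f$ to have length one in the representation of $\SO(B\cup B')$ that it generates, and let ${\bf d}\in\D$ be a unit vector of weight $\kappa$. Then
\begin{equation}
\label{eqn:product}
p\bigl(\D(m)f(k)\bigr)=\langle\D(m){\bf d},{\bf d}\rangle\,\langle kf,f\rangle\,\Phi(0).
\end{equation}
Indeed, $f(k)=(kf)(1)$, and $p\circ\D(m)$ vanishes outside the weights with all $k_a\geq\kappa_a$. Since $f$ is a highest weight vector, the only component of $kf$ with such a weight is $\langle kf,f\rangle f$.

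We use the classical formula for the matrix coefficient of the vector of weight $\ell+1$ in $D_\ell$. At $\diag(m_1,m_2)$, with $m_1,m_2>0$, it is $\bigl(2\sqrt{m_1m_2}/(m_1+m_2)\bigr)^{\ell+1}$.

\smallskip
{\it Blocks of sizes $2$ and $1$, in either order.} Let the larger block $\{a,\bar a\}$ carry $D_\ell$. Then $f$ transforms like $(ce_{\bar a})^{\otimes(\ell+1)}$, so $\langle kf,f\rangle=((1+\cos\theta)/2)^{\ell+1}$. The twist and the modulus character contribute $(\cos\theta)^{s+3/2}$. By (\ref{eqn:product}), $\Phi(y)=(\cos\theta)^{s+2+\ell/2}\,\Phi(0)$, and
$$
\int_{\R^2}(1+|y|^2)^{-1-(s+\ell/2)/2}\,\dd y=\frac{2\pi}{s+\ell/2}.
$$

\smallskip
{\it Two blocks of size $2$.} Let $\{a,\bar a\}$ and $\{b,\bar b\}$ carry $D_\ell$ and $D_{\ell'}$, and let $\ell_0=\min(\ell,\ell')$. Put
$$
\gamma_\pm=\cos^2\tfrac{\theta_1\pm\theta_2}{2},\qquad q=\cos\theta_1\cos\theta_2=\gamma_++\gamma_--1 .
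$$
On the vectors $ce_{\bar a}$ and $ce_{\bar b}$, the matrix coefficients of $k$ are $\frac12(\cos\theta_1+\cos\theta_2)=\sqrt{\gamma_+\gamma_-}$ on the diagonal and $\pm\frac12(\sin\theta_1+\sin\theta_2)$ off it. The determinant of this $2\times2$ matrix is $\gamma_-$. Now $f$ transforms like the $|\ell-\ell'|$-th tensor power of one of the two vectors, tensored with $(ce_{\bar a}\wedge ce_{\bar b})^{\otimes(\ell_0+1)}$. Hence
$$
\langle kf,f\rangle=(\gamma_+\gamma_-)^{|\ell-\ell'|/2}\,\gamma_-^{\ell_0+1},\qquad
\langle\D(m){\bf d},{\bf d}\rangle=\Bigl(\frac{q}{\gamma_+\gamma_-}\Bigr)^{1+(\ell+\ell')/2}.
$$
The twist and the modulus character contribute $q^{s+2}$. With $s_1=s+(\ell+\ell')/2$ we get
$$
\Phi(y)=q^{s_1+3}\,\gamma_+^{-\ell_0-1}\,\Phi(0).
$$

It remains to express the measure. Write $y$ as the sum of a $\C$-linear and a $\C$-antilinear endomorphism of $\R^2=\C$, of norms $\varrho_+$ and $\varrho_-$. The torus $T_c$ rotates the two summands independently. So $\dd y=4\pi^2\,\dd(\varrho_+^2)\,\dd(\varrho_-^2)$ on invariant functions. The orbits are represented by $|\theta_2|\leq\theta_1<\pi/2$, that is, by the triangle $\gamma_\pm\leq1$, $q>0$. There
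$$
\varrho_\pm=\tfrac12(\tan\theta_1\pm\tan\theta_2)=\sin(\theta_1\pm\theta_2)/2q .
$$
This gives $\dd y=8\pi^2q^{-2}\varrho_+\varrho_-\,\dd\theta_1\dd\theta_2$ and $\dd\gamma_+\dd\gamma_-=2q^2\varrho_+\varrho_-\,\dd\theta_1\dd\theta_2$, so that $\dd y=4\pi^2q^{-4}\,\dd\gamma_+\dd\gamma_-$. The integral of $\Phi$ is therefore $\Phi(0)$ times
$$
4\pi^2\int_0^1\gamma_+^{-\ell_0-1}\int_0^{\gamma_+}q^{s_1-1}\,\dd q\,\dd\gamma_+
=\frac{4\pi^2}{s_1(s_1-\ell_0)}
=\frac{2\pi}{s+\frac{\ell+\ell'}2}\cdot\frac{2\pi}{s+\frac{|\ell-\ell'|}2}.
$$
The positive values of $x(\alpha)$ on $\fu$ are $\ell$ in the first case, and $\ell+\ell'$ and $|\ell-\ell'|$ in the second. This proves the lemma.
\end{proof}

\subsection{The operator on cochains}

\begin{prop}
\label{prop:infinity}
Suppose $s_0\geq0$. For $\beta\in\cH_\infty$ we have
$$
T_{{\rm loc},\infty}\,j(\beta)=\chi(c)\,\bar\jmath(\Theta_M\beta).
$$
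\end{prop}

\begin{proof}
By Lem.\,\ref{lem:unique} it suffices to apply $\Psi$ to both sides. By (\ref{eqn:gamma}), the product in Lem.\,\ref{lem:integral} is $L_\infty(z-N/2)/L_\infty(z+1-N/2)$. Apply that lemma to $f=j(\beta)(\zeta)$ and continue to $z=0$. This gives $\Psi(T_{{\rm loc},\infty}j(\beta))=\Psi(j(\beta))$.

The transpose of $\psi$ sends $E_{\alpha_1}\wedge\dots\wedge E_{\alpha_l}\otimes\bv^*$ to a weight vector with value $1$ on $\bw$, that is, to $\bw^*$. Applying $c\in M(\C)$, we obtain
$$
\Psi(j(\beta))=p\bigl(\beta(X_M\otimes c\bw^*)(1)\bigr).
$$
By (\ref{eqn:mod-k}), $\zeta$ does not change if every $\alpha_j$ is replaced by $\alpha_j^\dagger$. So the same computation applies to $\bar\psi$, whose transpose takes values in $W^*\otimes\chi^{-1}$. It gives
$$
\Psi(\bar\jmath(\bar\beta))=\chi(c)^{-1}\,p\bigl(\bar\beta(X_M\otimes c\bw^*)(1)\bigr).
$$
Now take $\bar\beta=\Theta_M\beta$ and use (\ref{eqn:theta}).
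\end{proof}

\section{\bf Eisenstein cohomology}

In this section we assume $s_0\geq0$.

\subsection{Rational structures}

Put
\begin{align*}
\cI&=\aInd_{P(\A_f)}^{G(\A_f)}(\cH)=\cH_\infty\otimes I_f,\\
\bar\cI&=\aInd_{\bar P(\A_f)}^{G(\A_f)}(\bar\cH\otimes|\chi|^{-1})=\bar\cH_\infty\otimes\bar I_f .
\end{align*}
We let $\tau\in\Aut(\C)$ act on the values of the functions in these spaces, by (C3). Since $|\chi|$ is $\Q$-valued on $M(\A_f)$, this carries them to the corresponding spaces for $({}^\tau\sigma,{}^\tau\sigma')$. The maps of \S\,\ref{sec:cochains} extend to $j:\cI\to C^{b_N}(I,V)$ and $\bar\jmath:\bar\cI\to C^{b_N}(\bar I,V)$. Their values are closed forms on $Y_P$ and $Y_{\bar P}$.

\begin{lemma}
\label{lem:j-rational}
For $\beta\in\cI$ and $\bar\beta\in\bar\cI$ we have $\tau[j\beta]=[j\tau\beta]$ in the cohomology of $Y_P$, and $\tau[\bar\jmath\bar\beta]=[\bar\jmath\tau\bar\beta]$ in that of $Y_{\bar P}$.
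\end{lemma}

\begin{proof}
The class $[j\beta]$ is the cup product of $[\beta]\in H^{b_n+b_{n'}}(Y_P,W)$ and $[\psi]\in H^l(Y_P,\Hom(W,V))$. We treat the two factors separately.

The part of $Y_P$ over a double coset $P(\A_f)g_fK_f$ has a finite covering, obtained by dividing by the identity component of $K_M$ instead of $K_M$, that maps to $\cS_n\times\cS_{n'}$. On this covering $\beta$ is the pull-back of the form $\beta(g_f)\in\cH$. Pull-back to a finite covering is injective on cohomology, so $\tau[\beta]=[\tau\beta]$.

The form $\psi$ is pulled back along the $P(\Q)$-equivariant projection
$$
P(\R)/K_M\times G(\A_f)/K_f\longrightarrow P(\R)/M(\R)=U(\R)
$$
from the closed form $u\mapsto u\cdot\psi$. This is a polynomial form on the vector space $U(\R)$, on which $P(\Q)$ acts by affine maps defined over $\Q$. Triangulate $Y_P$ and lift the triangulation. The projection is equivariantly homotopic to a map that is affine on simplices and sends vertices into $U(\Q)$. So $[\psi]$ is represented by a simplicial cochain whose values are integrals of a polynomial form over simplices with rational vertices. Such an integral is a $\Q$-linear function of the coefficients of the form. Hence $\tau[\psi]=[\tau\psi\tau^{-1}]$.

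The proof for $\bar P$ is the same, with $\bar\psi$ and the form $|\chi|^{-1}\bar\beta(g_f)$. By (\ref{eqn:tate}), the twist by $|\chi|^{-1}$ commutes with $\tau$.
\end{proof}

The next lemma is known \cite{HRbook}, \cite{Ra21}. We include its short proof.

\begin{lemma}
\label{lem:finite}
The nonzero operator $T_{{\rm loc},f}:\cI\to\aInd_{\bar P(\A_f)}^{G(\A_f)}(\cH\otimes|\chi|^{-1})$ commutes with $\tau$.
\end{lemma}

\begin{proof}
The map $\tau$ on $\cH\cong\Sigma_f$ is a tensor product of equivariant $\tau$-linear maps $\Sigma_v\to{}^\tau\Sigma_v$. Almost all the local operators preserve the spherical vector, so it suffices to treat one finite place $v$. Put $X=q_v^{-z}$. For $f\in I_v$ and fixed $g$,
$$
\int_{\bar U_v}(fh^z)(\bar ug)\,\dd\bar u=\sum_kX^k\int_{h(\bar ug)=q_v^{-k}}f(\bar ug)\,\dd\bar u .
$$
The function $h(\bar ug)$ is locally constant and tends to $0$ as $\bar u\to\infty$. So each domain on the right is compact and open, and it is empty for $k\ll0$. Each coefficient is therefore a finite $\Q$-linear combination of values of $f$, and commutes with $\tau$. The same holds for the coefficients of the normalizing factor, by \S\,\ref{sec:RS}. Thus $\tau$ carries the rational function $(T_{{\rm loc},v}(z)f)(g)$ of $X$ to $(T_{{\rm loc},v}(z)\tau f)(g)$. Now put $X=1$.
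\end{proof}

\subsection{An application of Stokes' theorem}

\begin{prop}
\label{prop:stokes}
Let $\xi\in H^{b_N}(\cS_N,V)$ and $\bar\beta\in\bar\cI$. Suppose that the pull-back of $\xi$ to $Y_{\bar P}$ is $[\bar\jmath\bar\beta]$. If $n\neq n'$, suppose also that its pull-back to $Y_P$ is zero. Then $\bar\beta=0$.
\end{prop}

\begin{proof}
Let $\cP=\{P,\bar P\}$ if $n\neq n'$, and $\cP=\{\bar P\}$ if $n=n'$. For $R\in\cP$ let $H_R:G(\A)\to\R$ be the logarithm of the modulus character of $R$, extended by the Iwasawa decomposition. Suppose that $\bar\beta\neq0$.

\smallskip
{\it The test form.} Put $\omega=\dd H_{\bar P}\wedge\bar\jmath\bar\beta$. The form $\dd H_{\bar P}$ is left $\bar P(\A)$-invariant and right $K$-invariant, so $\omega\in C^{b_N+1}(\bar I,V)(\eps)$. It is nonzero: contraction with $\diag(1_n,0)\in\fm$ kills $\bar\beta\wedge\bar\psi$ but not $\dd H_{\bar P}$. It is therefore not exact, because all of $C^{b_N}(\bar I,V)(\eps)$ is closed by Lem.\,\ref{lem:unique}.

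The finite-dimensional complexes $C^\bullet(\bar I^{K_f},V)$ and $C^\bullet((\bar I^\vee)^{K_f},V^*)$ are dual to each other under the wedge product into degree $\dim\cS_N$ \cite[Ch.\,I]{BW}. Hence the second complex contains a closed cochain $\eta_0$, of degree $\dim\cS_N-b_N-1$, with
$$
\langle\omega,\eta_0\rangle\neq0 .
$$
Let $\eta=\Eis(\eta_0)$. By \S\,\ref{sec:eis-series}, this is a closed form on $\cS_N$. Up to conjugacy its only nonzero constant terms are the $\eta_R$ with $R\in\cP$, and these are cuspidal on $M$.

\smallskip
{\it Truncation.} Let $\varphi$ be a smooth function on $\R$ that is $0$ near $-\infty$ and $1$ near $+\infty$. Define, by locally finite sums,
$$
\tilde\eta=\eta-\sum_{R\in\cP}\ \sum_{\gamma\in R(\Q)\backslash G(\Q)}\gamma^*\bigl(\varphi(H_R)\,\eta_R\bigr).
$$
Then
$$
\dd\tilde\eta=-\sum_{R\in\cP}\ \sum_{\gamma\in R(\Q)\backslash G(\Q)}\gamma^*\bigl(\varphi'(H_R)\,\dd H_R\wedge\eta_R\bigr).
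$$
Both forms are rapidly decreasing. Indeed, with sharp cut-offs in place of $\varphi$, the form $\tilde\eta$ would be Arthur's truncation of $\eta$, to which \S\,\ref{sec:growth}(2) applies. The difference, like $\dd\tilde\eta$, is a series in which $H_R(\gamma g)$ is confined to a compact set. For $g$ in a Siegel set, the number of terms of such a series is bounded by a power of $\|g\|$ \cite[Lem.\,5.1]{Ar78}. The terms are uniformly $O(\|g\|^{-k})$ for every $k$, because $\eta_R$ is cuspidal on $M$.

Represent $\xi$ by a closed form of uniform moderate growth. By \S\,\ref{sec:growth}(3), $\int_{\cS_N}\dd(\xi\wedge\tilde\eta)=0$. Unfolding the sums over $\gamma$ gives
\begin{equation}
\label{eqn:stokes}
\sum_{R\in\cP}\int_{Y_R}\varphi'(H_R)\,\dd H_R\wedge\xi_R\wedge\eta_R=0 .
\end{equation}

\smallskip
{\it Changing the representative.} In (\ref{eqn:stokes}) we may add to $\xi_R$ any exact form $\xi'$ of uniform moderate growth with $\xi'=\xi'_R$. To see this, restrict to a slice $H_R=t$. Modulo the unipotent radical, the slice is a finite union of locally symmetric spaces of $M$ of finite volume. The forms equal to their constant term are the forms on these spaces with values in the finite complex of algebraic $M$-modules $\Lambda^\bullet\fu_R^*\otimes V$, where $\fu_R$ is $\fu$ or $\bar\fu$. The form $\xi'$ is exact among them, as we see by taking the constant term of a primitive. By \S\,\ref{sec:growth}(1), applied to each term of that complex, $\xi'$ has a primitive of moderate growth. Since $\eta_R$ is closed and rapidly decreasing on the slice, $\xi'\wedge\eta_R$ has integral zero there.

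By \S\,\ref{sec:YR} and the hypotheses, we may therefore drop the term $R=P$ and replace $\xi_{\bar P}$ by $\bar\jmath\bar\beta$. We are left with
$$
\int_{Y_{\bar P}}\varphi'(H_{\bar P})\ \omega\wedge\eta_{\bar P}=0 .
$$
If $n\neq n'$, then $\eta_{\bar P}=\eta_0$. If $n=n'$, there is a second term, induced from a twist of $\sigma'^\vee\otimes\sigma^\vee$. It contributes nothing, by the orthogonality of cusp forms, since $\sigma'$ is not a twist of $\sigma$. In the Iwasawa decomposition, the integration over the maximal compact subgroup and over $M(\Q)\backslash M(\A)^1$ is the invariant pairing of $\bar I$ with $\bar I^\vee$. What remains is $\int_\R\varphi'(t)\,\dd t=1$. So the integral is a nonzero multiple of $\langle\omega,\eta_0\rangle$, which is a contradiction.
\end{proof}

\subsection{The main result on Eisenstein cohomology}

Define
\begin{equation}
\label{eqn:TEis}
T_{\rm Eis}=|\Delta_F|^{-nn'/2}\,\chi(c)\,\cR(\sigma,\sigma')\cdot\Theta_M\otimes T_{{\rm loc},f}:\ \cI\longrightarrow\bar\cI .
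\end{equation}
By (\ref{eqn:Tst}) and Prop.\,\ref{prop:infinity}, we have $T_{\rm st}\circ j=\bar\jmath\circ T_{\rm Eis}$.

\begin{thm}
\label{thm:eis}
Assume (\ref{eqn:B}) and $s_0\geq0$. Then $\tau\circ T_{\rm Eis}=T_{\rm Eis}\circ\tau$ for every $\tau\in\Aut(\C)$, where the operator on the right belongs to $({}^\tau\sigma,{}^\tau\sigma')$.
\end{thm}

\begin{proof}
For $\beta\in\cI$ consider the class
$$
\xi=\tau[\Eis(j\beta)]-[\Eis(j\tau\beta)]\ \in\ H^{b_N}(\cS_N,{}^\tau V).
$$
We compute its pull-backs using \S\,\ref{sec:eis-series}, \S\,\ref{sec:YR} and Lem.\,\ref{lem:j-rational}. If $n\neq n'$, the pull-back to $Y_P$ is $\tau[j\beta]-[j\tau\beta]=0$, and the pull-back to $Y_{\bar P}$ is
$$
\bigl[\,\bar\jmath\,(\tau T_{\rm Eis}\beta-T_{\rm Eis}\tau\beta)\bigr].
$$
If $n=n'$, the pull-back to $Y_{\bar P}$ has one more term. It is the image of $\tau[j\beta]-[j\tau\beta]$ under the identification $Y_P\cong Y_{\bar P}$ given by $w_0\in G(\Q)$, so it is zero. In both cases Prop.\,\ref{prop:stokes}, applied to $({}^\tau\sigma,{}^\tau\sigma')$, gives $\tau T_{\rm Eis}\beta=T_{\rm Eis}\tau\beta$.
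\end{proof}

\section{\bf $L$-functions}

\subsection{The combinatorial lemma}
\label{sec:comb}

A Kostant representative $w=(w^v)$ for $P$ is {\it balanced} if every $w^v$ has length $nn'/2$. The hypothesis in \cite{HR} is that $w^{-1}\nu-\rho_N$ is dominant, in the standard sense, for some balanced $w$. The following lemma is due to Weselmann \cite[Appendix 1]{HR}. For a proof by pairing roots in any split group, based on a count of Saper, see \cite{HJ}.

\begin{lemma}
\label{lem:comb}
Such a $w$ exists if and only if (\ref{eqn:B}) holds.
\end{lemma}

\begin{proof}
We work at one place. There is a $w$ with $w^{-1}\nu-\rho_N$ dominant exactly when the entries of $\nu$ are distinct. It is then a Kostant representative, and its length is the number of roots $(a,b)$ of $\fu$ with $\nu_a<\nu_b$. Formula (\ref{eqn:nu}) does not depend on (\ref{eqn:B}). It shows that a balanced $w$ exists exactly when half of the numbers $x(\alpha)/2$, for $\alpha$ in $\fu$, are less than $s_0$ and half are greater. These numbers are symmetric about $0$, by $(a,b)\mapsto(\bar a,\bar b)$. So the condition says that none of them lies in $[-|s_0|,|s_0|]$.
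\end{proof}

Suppose the cuspidal parameters $\ell$ and $\ell'$ are disjoint at each place. The numbers $x(\alpha)/2\pm s_0$ are integers, so (\ref{eqn:gamma}) shows that (\ref{eqn:B}) holds exactly when $-N/2$ and $1-N/2$ are both critical. Twisting $\sigma$ by integral powers of $|\det|$ therefore reaches every pair of successive critical points.

\subsection{The main result on special values}
\label{sec:main}

Now let $n$ be even. If $n'$ is odd, put $\eps'=\eps(\sigma')$ and $\Omega(\sigma)=\Omega^{\eps'}(\sigma)$. By (C3), $\eps'$ is also the signature of every conjugate of $\sigma'$. If $n'$ is even, put $\Omega(\sigma)=1$.

Let $E\subset\C$ be any number field such that $\Aut(\C/E)$ fixes $\sigma$, $\sigma'$ and, if $n'$ is odd, $T_{\rm arith}$. For an embedding $\iota:E\to\C$, define ${}^\iota\sigma$, ${}^\iota\sigma'$ and $\Omega({}^\iota\sigma)$ by extending $\iota$ to an automorphism of $\C$. Write $L(\iota,s)=L(s,{}^\iota\sigma\times{}^\iota\sigma'^\vee)$. In the notation of \cite{HR}, the numbers $L(\iota,-N/2)$ and $L(\iota,1-N/2)$ are the values of $L^{\rm coh}(\iota,\sigma\times\sigma'^\vee,s)$ at ${\sf m}_0$ and $1+{\sf m}_0$.

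\begin{thm}[Harder--Raghuram]
\label{thm:main}
Let $\sigma$ and $\sigma'$ be cohomological cuspidal representations of $G_n(\A)$ and $G_{n'}(\A)$, with $n$ even, whose weights admit a balanced Kostant representative as in \S\,\ref{sec:comb}.
\begin{enumerate}
\item If $L(\iota,1-N/2)=0$ for one $\iota$, then $s_0=-\frac12$, and $L(\iota,1-N/2)=0$ for every $\iota$.
\item Otherwise, for every $\iota:E\to\C$,
$$
\mathcal Q(\iota):=\frac1{\Omega({}^\iota\sigma)}\cdot\frac{L(\iota,-N/2)}{L(\iota,1-N/2)}\ \in\ \iota(E),
$$
and $\tau(\mathcal Q(\iota))=\mathcal Q(\tau\circ\iota)$ for all $\tau\in{\rm Gal}(\bar\Q/\Q)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lem.\,\ref{lem:comb}, condition (\ref{eqn:B}) holds. Call a function $a(\iota)$ {\it equivariant} if $\tau(a(\iota))=a(\tau\circ\iota)$ for all $\tau\in\Aut(\C)$. Then $a(\iota)$ is fixed by $\Aut(\C/\iota(E))$, so it lies in $\iota(E)$. All signs $\pm$ below depend only on $r$ and $n$.

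\smallskip
{\it The case $s_0\geq0$.} The denominator is nonzero by \S\,\ref{sec:RS}. If $n'$ is even, take any $\eps$; then $\chi(c)\Theta_M$ is the identity. If $n'$ is odd, take $\eps=\eps'$; then (\ref{eqn:chi-c}) and Def.\,\ref{defn:period} give
$$
\chi(c)\,\Theta_M=\pm\,\Omega(\sigma)^{-1}\,(T_{\rm arith}\otimes1).
$$
In both cases, by (\ref{eqn:TEis}) and Lem.\,\ref{lem:finite}, $T_{\rm Eis}$ is $\cR(\sigma,\sigma')/\Omega(\sigma)$ times a nonzero operator that commutes with $\Aut(\C)$. By Thm.\,\ref{thm:eis}, this scalar is equivariant.

\smallskip
{\it The case $s_0<0$.} We apply Thm.\,\ref{thm:eis} to the pair $(\sigma'|\det|^N,\sigma)$. For this pair $s_0$ is replaced by $-s_0>0$, and (\ref{eqn:B}) still holds. If $n'$ is even, $\chi(c)\Theta_M$ is again the identity. If $n'$ is odd, the signature is $-\eps'$ by (\ref{eqn:tate}). Since $\Theta$ is an involution, we then have
$$
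\chi(c)\,\Theta_M=\pm\,\Omega(\sigma)\,(1\otimes T_{\rm arith}^{-1}).
$$
As before, $\Omega(\sigma)\,\cR(\sigma'|\det|^N,\sigma)$ is equivariant. By \S\,\ref{sec:RS}, $L(-N/2)\neq0$ and
$$
\cR(\sigma'|\det|^N,\sigma)=\frac{L(N/2,\ \sigma^\vee\times\sigma')}{L(1+N/2,\ \sigma^\vee\times\sigma')}=C\cdot\frac{L(1-N/2)}{L(-N/2)},
$$
where the integer $C$ is the same for all conjugates. So
$$
\Omega({}^\iota\sigma)\,\frac{L(\iota,1-N/2)}{L(\iota,-N/2)}
$$
is equivariant. In particular it vanishes for all $\iota$ or for none. If it vanishes, then so does $L(N/2,\sigma^\vee\times\sigma')$, which requires $-s_0<1$, that is, $s_0=-\frac12$. This proves (1). If it does not vanish, its inverse $\mathcal Q(\iota)$ is equivariant, which proves (2).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar78} J.~Arthur, {\it A trace formula for reductive groups I}, Duke Math. J. 45 (1978), 911--952.

\bibitem{Ar80} J.~Arthur, {\it A trace formula for reductive groups II}, Compositio Math. 40 (1980), 87--121.

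\bibitem{BR} C.~Bhagwat and A.~Raghuram, {\it Eisenstein cohomology for orthogonal groups and the special values of $L$-functions for $\GL_1\times{\rm O}(2n)$}, arXiv:2005.01062.

\bibitem{Bo} A.~Borel, {\it Regularization theorems in Lie algebra cohomology. Applications}, Duke Math. J. 50 (1983), 605--623.

\bibitem{BW} A.~Borel and N.~Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem{Cl} L.~Clozel, {\it Motifs et formes automorphes: applications du principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990, 77--159.

\bibitem{FS} J.~Franke and J.~Schwermer, {\it A decomposition of spaces of automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math. Ann. 311 (1998), 765--790.

\bibitem{Ga} M.~Gaffney, {\it A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954), 140--145.

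\bibitem{GL} H.~Grobner and J.~Lin, {\it Special values of $L$-functions and the refined Gan--Gross--Prasad conjecture}, arXiv:1705.07701.

\bibitem{Ha87} G.~Harder, {\it Eisenstein cohomology of arithmetic groups. The case $\GL_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem{Ha14} G.~Harder, {\it Harish-Chandra modules over $\Z$}, arXiv:1407.0574.

\bibitem{HR} G.~Harder and A.~Raghuram, {\it Eisenstein cohomology for $\GL_N$ and ratios of critical values of Rankin--Selberg $L$-functions}, with appendices by U.~Weselmann and by C.~Bhagwat and A.~Raghuram, arXiv:1405.6513.

\bibitem{HRbook} G.~Harder and A.~Raghuram, {\it Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Studies 203, Princeton Univ. Press, 2020.

\bibitem{He} G.~Henniart, {\it Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001), 167--187.

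\bibitem{HJ} F.~HosseiniJafari, {\it Eisenstein cohomology and critical values of certain $L$-functions: a root-theoretic combinatorial lemma}, arXiv:2611.31920.

\bibitem{JLS} Y.~Jin, D.~Liu and B.~Sun, {\it Betti--Whittaker periods of the contragredient representations for $\GL(n)$}, arXiv:2606.23171.

\bibitem{Ko} B.~Kostant, {\it Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{MW89} C.~M\oe glin and J.-L.~Waldspurger, {\it Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem{MW95} C.~M\oe glin and J.-L.~Waldspurger, {\it Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{Ra21} A.~Raghuram, {\it An arithmetic property of intertwining operators for $p$-adic groups}, arXiv:2106.00960.

\bibitem{Ra22} A.~Raghuram, {\it Eisenstein cohomology for $\GL_N$ and the special values of Rankin--Selberg $L$-functions over a totally imaginary number field}, arXiv:2207.03393.

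\bibitem{RZ} A.~Raghuram and X.~Zou, {\it An arithmetic property of intertwining operators for real reductive groups}, arXiv:2610.40261.

\bibitem{RS} J.~Rohlfs and B.~Speh, {\it Pseudo Eisenstein forms and the cohomology of arithmetic groups I}, Manuscripta Math. 106 (2001), 505--518.

\bibitem{Sc} J.~Schwermer, {\it Kohomologie arithmetisch definierter Gruppen und Eisensteinreihen}, Lecture Notes in Math. 988, Springer, 1983.

\bibitem{Sh} F.~Shahidi, {\it Eisenstein series and automorphic $L$-functions}, Amer. Math. Soc. Colloq. Publ. 58, 2010.

\bibitem{VZ} D.~Vogan and G.~Zuckerman, {\it Unitary representations with non-zero cohomology}, Compositio Math. 53 (1984), 51--90.

\end{thebibliography}

\end{document}
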